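\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{mle}{Main Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[Shapes of Fatou components]{Shapes of Fatou components: fixed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every simply connected plane domain is approximated, up to similarity, by a Fatou component of a hyperbolic cubic polynomial, and by a hyperbolic component of one explicit cubic family. More generally, in any one-parameter family of rational maps with an active critical point, every drawing made of disjoint colored disks appears in the attracting basins of a generic active map, and in the parameter plane. This settles the local form of Thurston's question on the shapes of Julia sets without raising the degree.
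\end{abstract}

\maketitle

\section{Introduction}
\textbf{Shapes.} Let $f_\lambda$ be a holomorphic family of rational maps of degree at least two, parametrized by a domain $\Lambda\subset\C$, with Julia sets $J_\lambda$. Let $c(\lambda)$ be a critical point which depends holomorphically on $\lambda$. The \textbf{activity locus} $\A$ is the set of parameters near which the functions $\lambda\mapsto f_\lambda^n(c(\lambda))$ do not form a normal family. We assume that $\A\neq\emptyset$, and that $m\geq1$ distinct attracting cycles persist over $\Lambda$. Their basins are $B^1_\lambda,\dots,B^m_\lambda$, and $\B^i=\{\lambda\colon c(\lambda)\in B^i_\lambda\}$ are the parameter basins. The index $i$ will be called a \textbf{color}.

A \textbf{similarity} is a non-constant complex affine map. An \textbf{analytic disk} is the image of the closed unit disk under a map which is univalent in a neighborhood of it. A \textbf{drawing} is a finite family of disjoint analytic disks $E_1,\dots,E_N\subset\C$ with colors $i_1,\dots,i_N$. A set $J$ and sets $B^1,\dots,B^m$ \textbf{show} the drawing if, for every $\epsilon>0$, there is a similarity $A$ such that
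\begin{itemize}
\item $A(z)\in B^{i_j}$ whenever $z\in E_j$ and $\dist(z,\partial E_j)\geq\epsilon$.

\item $A(D(z,\epsilon))$ meets $J$ whenever $|z|\leq1/\epsilon$ and $z\notin\bigcup_j\inte E_j$.
\end{itemize}
Here $D(z,r)$ is the open round disk. A collection of domains \textbf{has all shapes} if, for every simply connected domain $W\subset\C$ and every compact set $C\subset W$, some member $\Omega$ and some similarity $A$ satisfy $A(C)\subset\Omega\subset A(W)$. Our results are the following.

\begin{thm}[Universal Drawings]\label{draw}
For every $\lambda$ in a residual subset of $\A$, the sets $J_\lambda,B^1_\lambda,\dots,B^m_\lambda$ show every drawing. If $\Lambda'$ is an open set which meets $\A$, then the sets $\A\cap\Lambda',\B^1\cap\Lambda',\dots,\B^m\cap\Lambda'$ show every drawing.
\end{thm}

\begin{thm}[Universal Shapes]\label{shape}
Suppose that the maps $f_\lambda$ are polynomials, and let $\alpha(\lambda)$ be a point of the first cycle, fixed by $f_\lambda^p$. Suppose that there is a bounded Jordan domain $V$, containing $\alpha(\lambda)$ and with no critical value of $f^p_\lambda$ on its boundary, such that $f_\lambda^{-p}(V)$ is disconnected and its component $V'_\lambda$ through $\alpha(\lambda)$ is compactly contained in $V$, for all $\lambda\in\Lambda$. Then the components of $B^1_\lambda$ have all shapes, for every $\lambda$ in a residual subset of $\A$. The components of $\B^1$ contained in any given open set which meets $\A$ also have all shapes.
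\end{thm}

\begin{cor}\label{cubic}
In the family $f_\lambda(z)=\lambda z^2(1-z)$, the bounded Fatou components of the postcritically finite hyperbolic maps, taken together, have all shapes. So do the hyperbolic components in the parameter plane.
\end{cor}

The hypothesis of Theorem \ref{shape} says that $\alpha$ belongs to a polynomial-like restriction of smaller degree. Bounded Fatou components of polynomials are simply connected, and the attracting ones are Jordan domains \cite{RY}. For the hyperbolic components of the cubic family above, see \cite{Ro}. Corollary \ref{cubic} shows that, up to approximation, simple connectivity is the only restriction on their shape. Theorem \ref{draw} applies, for instance, to Newton's method for cubic polynomials \cite{CGS}, with one color for each root. We do not know whether the Fatou components of quadratic polynomials have all shapes.

The question of which shapes a Julia set can have is due to W.~Thurston. K.~Lindsey \cite{Li} proved that every Jordan curve is approximated by polynomial Julia sets. C.~Bishop and K.~Pilgrim \cite{BP} treated continua, Lindsey and M.~Younsi \cite{LY} characterized the approximable compact sets, and Bishop, A.~Eremenko and K.~Lazebnik \cite{BEL} treated pairs of basins of rational maps. All these constructions use a degree which grows with the precision. In a fixed family, the known results produce particular shapes: Tan Lei \cite{T} found magnified Julia sets in the Mandelbrot set, C.~McMullen \cite{Mc} found Multibrot sets in every bifurcation locus, and R.~P\'erez \cite{P} found quadratic Julia sets as limits of puzzle pieces. Closest to our method is the work of M.~Comerford and C.~Staniszewski \cite{CS}, who obtain all normalized univalent functions as limit functions of one bounded sequence of quadratic polynomials. In our problem the sequence cannot be chosen freely, since each critical value has to lie on the set produced by the previous steps.

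The fact that passing near a critical point replaces a picture by its root underlies \cite{P}, and it is known to makers of fractal images as shape stacking. We will combine it with Koebe's square root trick and with approximations of slit maps in the manner of Loewner. The use of Runge's theorem along an isotopy comes from Anders\'en--Lempert theory \cite{FR}, and the use of Zalcman's lemma to reach the parameter plane follows T.~Kawahira \cite{K}. For the basic facts of complex dynamics we refer to \cite{Mi}.

\section{Attainable Pictures}\label{pict}

There is no dynamics in this section and in the next one. We fix
\begin{itemize}
\item An integer $d\geq2$.

\item A closed set $X\subset\C$ which contains a nonzero point and satisfies $\mu X=X$ for some $|\mu|>1$. In particular $0\in X$.

\item Non-empty open sets $U_1,\dots,U_m\subset\C\setminus X$ with $\partial U_i\subset X$.
\end{itemize}
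Some colors may be declared \textbf{enclosed}. For such a color we also fix a closed set $Y_i\supset U_i$ which has a bounded component meeting $U_i$. Enclosed colors are needed only for Theorem \ref{shape}.

Let $T\subset\C$ be closed. The \textbf{$T$-admissible} polynomials form the smallest class which contains the identity, is closed under precomposition with similarities, and contains $P(a+z^d)$ whenever it contains $P$ and $P(a)\in T$. Admissible means $X$-admissible.

A \textbf{mark} is a triple $(O,Z,i)$, where $O$ is a non-empty domain, $Z\supset O$ is compact and $i$ is a color. A \textbf{picture} $\Pi$ consists of a closed set $T\subset\C$ and finitely many marks.

\begin{defi}\label{att}
The picture $\Pi$ is \textbf{attainable} if there are admissible polynomials $P_n$ such that
\begin{itemize}
\item[\textbf{a.}] Each point of $T$ is the limit of a sequence $x_n\in P_n^{-1}(X)$.

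\item[\textbf{b.}] For each mark $(O,Z,i)$ and each compact $C\subset O$, we have $P_n(C)\subset U_i$ for large $n$.

\item[\textbf{c.}] For each mark $(O,Z,i)$ of an enclosed color, each $o\in O$ and each neighborhood of $Z$, the component of $P_n^{-1}(Y_i)$ through $o$ lies in this neighborhood for large $n$.
\end{itemize}
\end{defi}

Since $O$ is connected, it is enough to check \textbf{c} for one point $o$. A picture remains attainable if we make $T$ or a domain $O$ smaller, or if we drop a mark. Since $\partial U_i\subset X$, a disk which misses $P_n^{-1}(X)$ and meets $P_n^{-1}(U_i)$ is contained in $P_n^{-1}(U_i)$.

\begin{lem}[Limits]\label{lim}
Let $\Pi_k$ be attainable pictures, with closed sets $T_k$. Suppose that each point of $T$ is a limit of points $x_k\in T_k$. Suppose also that for each mark $(O,Z,i)$ of $\Pi$ there are marks $(O_k,Z_k,i)$ of $\Pi_k$ such that, for large $k$, $O_k$ contains any given compact subset of $O$ and $Z_k$ lies in any given neighborhood of $Z$. Then $\Pi$ is attainable.
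\end{lem}

\begin{proof}
Fix finitely many open disks meeting $T$, a compact subset of each $O$, and an open neighborhood of each $Z$. For large $k$ these are data of the same kind for $\Pi_k$. So some admissible polynomial meets the corresponding requirements. Now exhaust the data by a sequence.
\end{proof}

\begin{lem}[Pullbacks]\label{pull}
Let $\Pi$ be attainable and let $Q$ be $T$-admissible. Consider a picture whose closed set is $Q^{-1}(T)$. Suppose that for each of its marks $(O',Z',i)$ there is a mark $(O,Z,i)$ of $\Pi$ such that $Q(O')\subset O$ and $Z'$ is an open and closed subset of $Q^{-1}(Z)$. Then this picture is attainable.
\end{lem}

\begin{proof}
Let $P_n$ attain $\Pi$. There are polynomials $Q_n\to Q$, of the same degree as $Q$, such that $P_n\circ Q_n$ is admissible. This follows by induction on the construction of $Q$. Indeed, suppose it holds for $Q$, and let $Q(a)\in T$. Write $Q(a)=\lim x_n$ with $P_n(x_n)\in X$. By Hurwitz's theorem there are $a_n\to a$ with $Q_n(a_n)=x_n$, and we take $Q_n(a_n+z^d)$.

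The same argument gives \textbf{a} for $P_n\circ Q_n$, and \textbf{b} follows from the convergence of $Q_n$. For \textbf{c}, the component through a point of $O'$ is mapped by $Q_n$ into a component which lies in a small neighborhood of $Z$. So it lies in a small neighborhood of $Q^{-1}(Z)$. Being connected, it lies in a small neighborhood of $Z'$.
\end{proof}

\begin{lem}[Inverse branches]\label{branch}
Let $\Pi$ be attainable. Let $g$ be univalent on a domain $\mathcal D$ which contains the compact sets of all the marks. Suppose that $g$ is a locally uniform limit of inverse branches $g_k$ of $T$-admissible polynomials $Q_k$, where $g_k$ is defined near any given compact subset of $\mathcal D$ for large $k$. Then the picture with closed set $\overline{g(T\cap\mathcal D)}$ and marks $(g(O),g(Z),i)$ is attainable.
\end{lem}

\begin{proof}
The set $g_k(Z)$ is open and closed in $Q_k^{-1}(Z)$. By lemma \ref{pull}, the picture with closed set $Q_k^{-1}(T)$ and marks $(g_k(O),g_k(Z),i)$ is attainable. Apply lemma \ref{lim}.
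\end{proof}

\section{Conformal Pullbacks}

Let $E$ be a finite union of disjoint analytic disks. A picture is \textbf{carried} by $E$ if $T\supset\C\setminus E$ and the compact sets of its marks lie in $E$. If $\phi$ is injective and holomorphic near $E$, let $\phi_*\Pi$ be the picture with closed set
$$\phi(T\cap E)\cup(\C\setminus\phi(E))$$
and marks $(\phi(O),\phi(Z),i)$. It is carried by $\phi(E)$. We say that $\phi$ is \textbf{permitted} on $E$ if $\phi_*\Pi$ is attainable for every attainable picture $\Pi$ carried by $E$.

Similarities are permitted, and so are compositions of permitted maps. A map permitted on a closed round disk $\Delta\supset E$ is permitted on $E$, because $\phi_*\Pi$ is the same for the two carriers. By lemma \ref{lim}, an injective map which is a uniform limit, near $E$, of permitted maps is permitted. The goal of this section is to show that all maps are permitted.

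For $a\neq0$ define
\begin{equation}
\pi_a(z)=a-a\Big(1-\frac z{da}\Big)^d,\qquad g_a(z)=da\Big(1-\Big(1-\frac za\Big)^{1/d}\Big),
\end{equation}
with the principal root. Then $g_a$ is an inverse branch of $\pi_a$. If $Q$ is $T$-admissible and $Q(a)\in T$, then $Q\circ\pi_a$ is $T$-admissible. Uniformly on compact sets, as $a\to\infty$,
\begin{equation}\label{exp}
g_a(z)=z+\frac{d-1}{2d}\,\frac{z^2}a+\frac{(d-1)(2d-1)}{6d^2}\,\frac{z^3}{a^2}+O(|a|^{-3}).
\end{equation}
For $n>0$, the map $g_n$ is increasing on $(-\infty,n]$, $g_n(n)=dn$ and $g_{-n}(z)=-g_n(-z)$.

\begin{lem}[M\"obius maps]\label{mob}
A M\"obius map whose pole lies outside a closed round disk $\Delta$ is permitted on $\Delta$.
\end{lem}

\begin{proof}
Composing with similarities, we may assume that $\Delta=\overline{D(0,R)}$ and that the map is $g(z)=z/(1-z/b)$, with $b>R$. This is the time $1/b$ map of $\dot z=z^2$, whose solutions stay finite up to this time for initial points in $\mathcal D=\C\setminus[b,\infty)$. By (\ref{exp}), $g_n$ is an Euler step for this equation, of length $(d-1)/(2dn)$ and with error $O(n^{-2})$. So $g_n^{k_n}\to g$ locally uniformly on $\mathcal D$, where $k_n$ is the integer part of $2dn/((d-1)b)$. Moreover the points $g_n^k(R)$, $k\leq k_n$, are uniformly bounded.

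Let $\Pi$ be attainable and carried by $\Delta$, and take $n$ large. We claim that $\pi_n^{-k}(T)\supset[g_n^k(R),n]$ for $k\leq k_n$. This holds for $k=0$, and it passes from $k$ to $k+1$ because $g_n(n)\geq n$. Hence $\pi_n^{k_n}$ is $T$-admissible and lemma \ref{branch} applies. Since $g(\mathcal D)$ is dense in $\C$ and $T\supset\C\setminus\Delta$, the closure of $g(T\cap\mathcal D)$ contains the closed set of $g_*\Pi$.
\end{proof}

\begin{lem}[Slit maps]\label{slit}
If $|\tau|<1/(2R^2)$, then $g(z)=z(1-2\tau z^2)^{-1/2}$ is permitted on $\overline{D(0,R)}$.
\end{lem}

\begin{proof}
Conjugating by a rotation, we may assume that $\tau>0$. Then $g$ is the time $\tau$ map of $\dot z=z^3$. It is univalent on the complement $\mathcal D$ of the two real rays $|x|\geq(2\tau)^{-1/2}$, and $g(\mathcal D)$ is the complement of two imaginary rays. By (\ref{exp}),
\begin{equation}
g_{-n}\circ g_n(z)=z+\frac{d^2-1}{6d^2}\,\frac{z^3}{n^2}+O(n^{-3}).
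\end{equation}
So $(g_{-n}\circ g_n)^{k_n}\to g$ locally uniformly on $\mathcal D$, where $k_n$ is the integer part of $6d^2n^2\tau/(d^2-1)$. The successive images $x_\pm$ of $\pm R$ are uniformly bounded.

It remains to check that $(\pi_n\circ\pi_{-n})^{k_n}$ is $T$-admissible for large $n$. We claim that before each use of $\pi_n$ the current preimage of $T$ contains
$$[-dn,x_-]\cup[x_+,n],$$
and that before each use of $\pi_{-n}$ it contains $[-n,x_-]\cup[x_+,dn]$. This holds at the start. Since $(1+1/d)^d<3\leq1+d$, we have
$$g_n(-dn)=-dn\big((1+d)^{1/d}-1\big)\leq-n.$$
Together with $g_n(n)=dn$, this shows that the first inclusion implies the second at the next step. The other implication is symmetric. We conclude as in the previous lemma.
\end{proof}

\begin{lem}[All maps are permitted]\label{all}
Every map which is injective and holomorphic near $E$ is permitted on $E$.
\end{lem}

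\begin{proof}
Let $\Delta$ be a closed round disk, $b\notin\Delta$ and $\beta\in\C$. In the coordinate $w=1/(z-b)$ the equation $\dot z=\beta/(z-b)$ becomes $\dot w=-\beta w^3$. The image of $\Delta$ in this coordinate is a closed round disk which misses $0$, and after a short time it is still contained in such a disk. By lemmas \ref{mob} and \ref{slit}, the flow of $\beta/(z-b)$ is permitted on $\Delta$ for short times.

Next let $\xi$ be a polynomial vector field whose flow is defined near $E$ up to time $t$. Choose $\Delta$ so that its interior contains the trajectories of a neighborhood of $E$. Riemann sums for the Cauchy integral over a larger circle approximate $\xi$ near $\Delta$ by finite sums $\sum\beta_k/(z-b_k)$, with $b_k\notin\Delta$. By the Lie--Trotter formula, the flow of such a sum is a uniform limit, near $E$, of compositions of short flows of the summands, along which the image of $E$ stays in $\Delta$. So the time $t$ map of $\xi$ is permitted on $E$.

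Finally, any $\phi$ as in the statement is joined to the identity by a piecewise smooth path $\phi_t$ of maps which are injective and holomorphic near $E$. To see this, parametrize the disks of $E$ by maps $e_j$. Deform $e_j(z)$ to $e_j(sz)$ with $s$ small, and then to its linear part through the maps $e_j(0)+(e_j(usz)-e_j(0))/u$, $0<u\leq1$. Do the same with $\phi\circ e_j$. The two resulting families of small round disks can be moved and rotated one onto the other without collisions.

Let $E'$ be a slightly larger union of analytic disks, near which all $\phi_t$ are injective. The field $\xi_t=\dot\phi_t\circ\phi_t^{-1}$ is holomorphic near $\phi_t(E')$, a compact set with connected complement. By Runge's theorem and compactness, $\xi_t$ is approximated on $\phi_t(E')$, uniformly in $t$, by polynomial fields which are piecewise constant in $t$. By Gronwall's inequality their flows converge to $\phi$ uniformly near $E$. So $\phi$ is permitted.
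\end{proof}

\begin{lem}[Erasing]\label{erase}
Let $\Pi$ be attainable and carried by $E$. If we drop the marks in one disk of $E$ and add this disk to $T$, we obtain an attainable picture.
\end{lem}

\begin{proof}
Let $e$ parametrize this disk. Apply lemma \ref{all} to the map $e(z)\mapsto e(z/k)$, extended by the identity near the other disks. Let $k\to\infty$ and use lemma \ref{lim}.
\end{proof}

\section{Rescaling Limits}\label{resc}

We return to the family $f_\lambda$. Fix an open set $\Lambda'$ and a parameter $\lambda_*\in\A\cap\Lambda'$. Below, $\Lambda$ is replaced by a small disk around $\lambda_*$ contained in $\Lambda'$.

There are a round disk $H\subset\C$, an integer $q$ and two inverse branches $h_0,h_1$ of $f_{\lambda_*}^q$, defined near $\overline H$, whose images have disjoint closures contained in $H$. Indeed, take a repelling cycle which no critical orbit hits, center $H$ at a finite point of it, and use one branch fixing this point and one coming from a homoclinic orbit. These branches persist for $\lambda\in\Lambda$. For $\omega\in\{0,1\}^{\mathbb N}$, the compositions
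$$h^{\omega,j}_\lambda=h_{\omega_1}\circ\dots\circ h_{\omega_j}\colon H\to H$$
converge uniformly to a point $\gamma_\omega(\lambda)\in J_\lambda$. The functions $\gamma_\omega$ are holomorphic and have disjoint graphs.

\begin{rem}\label{act}
Let $y(\lambda)$ be one of the functions $\gamma_\omega$, or the continuation of a repelling periodic point. If $f_\lambda^n(c(\lambda))=y(\lambda)$ identically on a disk, then this disk misses $\A$. If equality holds at $\lambda'$, but not identically near $\lambda'$, then $\lambda'\in\A$. Otherwise, by equicontinuity, the orbits of the two points would remain close forever, for all $\lambda$ near $\lambda'$, and expansion would force them to coincide.
\end{rem}

Since $\A\neq\emptyset$, the point $c$ is not persistently preperiodic. So only finitely many of its iterates are critical for all $\lambda$. Let $v(\lambda)=f_\lambda^{k}(c(\lambda))$, with $k\geq1$, be an iterate which comes after all of them. Outside a countable set of parameters, the orbit of $v(\lambda)$ contains no critical point.

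\begin{lem}[Landing]\label{land}
Every disk $\mathcal N\subset\Lambda$ which meets $\A$ contains uncountably many parameters $\lambda'$ such that, for some $n$ and $\omega$, the function $f_\lambda^n(v(\lambda))-\gamma_\omega(\lambda)$ has an isolated zero at $\lambda'$. These parameters belong to $\A$.
\end{lem}

\begin{proof}
By Montel's theorem with three moving targets, for all but at most two sequences $\omega$ one of these functions has a zero in $\mathcal N$. By remark \ref{act} this zero is isolated and belongs to $\A$. A given parameter serves only countably many $\omega$.
\end{proof}

The point $c(\lambda_*)$ is not exceptional, since otherwise it would lie on a superattracting cycle and $\lambda_*$ would not be in $\A$. So it has an iterated preimage in $H$. For $\lambda\neq\lambda_*$ close to $\lambda_*$, the nearby preimages of $c(\lambda)$ are locally given by holomorphic functions of $\lambda$. Along each of these functions the local degree of a given iterate is constant outside a discrete set. As $\A$ is uncountable near $\lambda_*$, we obtain $\lambda_0\in\A$, integers $s$ and $d\geq2$, and a holomorphic function $w$ near $\lambda_0$ such that
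\begin{itemize}
\item $w(\lambda)\in H$ and $f_\lambda^s(w(\lambda))=v(\lambda)$.

\item The local degree of $f_\lambda^s$ at $w(\lambda)$ is $d$, for all $\lambda$ near $\lambda_0$.
\end{itemize}

\begin{defi}
The class $\G$ of \textbf{rescaling limits} consists of the non-constant meromorphic functions on $\C$ which are locally uniform limits of maps $f_{\lambda_n}^{k_n}\circ\phi_n$. Here $\lambda_n\in\A$, $\lambda_n\to\lambda_0$, and $\phi_n\colon D(0,R_n)\to H$ is univalent, with $R_n\to\infty$.
\end{defi}

Let $A_n$ be the linear part of $\phi_n$ at $0$. By the Koebe distortion theorem $A_n^{-1}\circ\phi_n$ tends to the identity, so $f_{\lambda_n}^{k_n}\circ A_n$ has the same limit. The class $\G$ is closed under precomposition with similarities and under postcomposition with $f_{\lambda_0}$. It contains the Poincar\'e function
\begin{equation}\label{poin}
L(z)=\lim_{n\to\infty}f_{\lambda_0}^{qn}(\gamma+\mu^{-n}z),\qquad L(\mu z)=f^q_{\lambda_0}(L(z)),
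\end{equation}
where $\gamma$ is the fixed point of $h_0$ at $\lambda_0$, and $\mu$ is its multiplier under $f^q_{\lambda_0}$.

\begin{lem}[Passing through the critical point]\label{root}
If $F\in\G$ and $F(a)\in J_{\lambda_0}$, then $F(a+z^d)\in\G$.
\end{lem}

\begin{proof}
Repelling periodic points are dense in $J_{\lambda_0}$, which is perfect. So there is $a'$, as close to $a$ as we wish, such that $F'(a')\neq0$ and $F(a')$ is repelling periodic. Let $y(\lambda)$ be the continuation of this point. Choose $\lambda_1\in\A$ close to $\lambda_0$, and a univalent map $\phi\colon D(0,R)\to H$ with $R$ large, such that $f_{\lambda_1}^k\circ\phi$ is close to $F$ on a large disk. There is a disk $\mathcal N$ around $\lambda_1$ on which this approximation persists, and on which the equation
$$f_\lambda^k(\phi(a(\lambda)))=y(\lambda)$$
has a holomorphic solution $a(\lambda)$ close to $a'$.

Take $\lambda'\in\mathcal N$, $n$ and $\omega$ as in lemma \ref{land}, so that in addition the orbit of $v(\lambda')$ contains no critical point. By Hurwitz's theorem, for large $j$ there are parameters $\lambda_j\to\lambda'$ which solve
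\begin{equation}
f_\lambda^n(v(\lambda))=h_\lambda^{\omega,j}(\phi(a(\lambda))).
\end{equation}
At $\lambda_j$ the critical orbit lands on $y(\lambda_j)$. It does not do so identically, because $\mathcal N$ meets $\A$. Hence $\lambda_j\in\A$, by remark \ref{act}.

Write $f=f_{\lambda_j}$ and $a_j=a(\lambda_j)$. The map $f^n$ is univalent on a neighborhood of $v(\lambda')$ which does not depend on $j$, and the sets $h^{\omega,j}_{\lambda_j}(H)$ shrink to $\gamma_\omega(\lambda')$. So for large $j$ there is a univalent map $\psi_j$ on $D(0,R)$ with
$$f^{n+qj}\circ\psi_j=\phi,\qquad\psi_j(a_j)=v(\lambda_j),$$
and the image of $\psi_j$ shrinks to $v(\lambda')$. Near $w(\lambda_j)$, the map $f^s$ is a $d$-th power in local coordinates of definite size. Taking a $d$-th root, we obtain a univalent map $\chi_j$ from the disk $\{|z|^d<R-|a_j|\}$ into $H$, such that $f^s(\chi_j(z))=\psi_j(a_j+z^d)$. Therefore
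\begin{equation}
f^{k+n+qj+s}(\chi_j(z))=f^k(\phi(a_j+z^d)).
\end{equation}
Our choices make the right hand side as close as we wish to $F(a+z^d)$, on any given compact set.
\end{proof}

\begin{lem}[Transfer to the parameter plane]\label{par}
For every $F\in\G$ there are integers $k_n$ and similarities $A_n$, converging locally uniformly to the constant $\lambda_0$, such that
$$f^{k_n}_{A_n(t)}\big(v(A_n(t))\big)\longrightarrow F(t)$$
locally uniformly on $\C$.
\end{lem}

\begin{proof}
Take an approximation $f_{\lambda_1}^k\circ\phi$ of $F$, with $\lambda_1\in\A$ and $\phi\colon D(0,R)\to H$ univalent. By Zalcman's lemma \cite{Z}, applied to a family which is not normal at $\lambda_1$, there are $t_n\to\lambda_1$, $\rho_n\to0$ and integers $l_n$ such that $f_\lambda^{l_n}(v(\lambda))$, evaluated at $\lambda=t_n+\rho_nt$, converges to a non-constant meromorphic function $\Phi(t)$ on $\C$.

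The function $\Phi$ omits at most two values and has countably many critical values. So it has a bounded local inverse $\Phi^{-1}$ near some point $\gamma_\omega(\lambda_1)$. Fix $j$ so that $h^{\omega,j}_{\lambda_1}(H)$ lies in the domain of this inverse, and put
$$\sigma_n=t_n+\rho_n\,\Phi^{-1}\circ h_{\lambda_1}^{\omega,j}\circ\phi .$$
The maps $\sigma_n$ are univalent on $D(0,R)$ and tend to $\lambda_1$. Moreover $f_{\sigma_n(t)}^{k+qj+l_n}(v(\sigma_n(t)))$ converges to $f_{\lambda_1}^k(\phi(t))$. Now improve the approximation of $F$, take a diagonal sequence, and replace $\sigma_n$ by its linear part, using the Koebe distortion theorem.
\end{proof}

\section{Universal Shapes}

Consider again the data $d$, $X$, $U_i$ and $Y_i$ of section \ref{pict}. Both theorems will follow from the next statement.

\begin{mle}[Every drawing is attainable]\label{main}
For every drawing, the picture with closed set $\C\setminus\bigcup_j\inte E_j$ and marks $(\inte E_j,E_j,i_j)$ is attainable.
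\end{mle}

To use lemma \ref{all} we first need one picture with a carrier.

\begin{lem}[Filling the exterior]\label{fill}
There are a closed round disk $\Delta$ and an attainable picture, carried by $\Delta$, which has a mark $(O_i,\Delta,i)$ of each color.
\end{lem}

\begin{proof}
Choose $o_i\in U_i$, in a bounded component of $Y_i$ if the color is enclosed. Choose $R\geq3$ so that $\overline{D(0,R)}$ contains these points and components. We construct admissible polynomials $P_n$ with $P_n(0)\in X$, and points $o_i^n\in\overline{D(0,R)}$ with $P_n(o_i^n)=o_i$. Start with the identity. Put
$$r_i^n=\dist(o_i^n,P_n^{-1}(X))\in(0,R].$$
Let $i\equiv n$ modulo $m$, and let $a_n\in P_n^{-1}(X)$ be a nearest point to $o_i^n$. Then $|a_n|\leq2R$. Define $P_{n+1}(z)=P_n(a_n+z^d)$, and for each $j$ let $o_j^{n+1}$ be any preimage of $o_j^n$ under $a_n+z^d$. Since $(3R)^{1/d}\leq R$, the preimage of $\overline{D(0,R)}$ under this map lies in $\overline{D(0,R)}$. So this disk contains the new points. By induction it also contains the component of $P_{n+1}^{-1}(Y_j)$ through $o_j^{n+1}$, for each enclosed color $j$.

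We claim that the radii are bounded below. The map $a_n+z^d$ is Lipschitz on $\overline{D(0,2R)}$, with constant $M=d(2R)^{d-1}$. Hence $r_j^{n+1}\geq r_j^n/M$ for every $j$. For the color $i\equiv n$ we have $|o_i^{n+1}|^d=r_i^n$. Since $|(1+u)^d-1|<1$ for $|u|<\theta=2^{1/d}-1$, we get $r_i^{n+1}\geq\theta\,(r_i^n)^{1/d}$. Thus
\begin{equation}
r_i^{n+m}\geq\theta M^{1-m}(r_i^n)^{1/d}\qquad\text{if }n\equiv i,
\end{equation}
and the claim follows. Let $r>0$ be the infimum of the radii. Pass to a subsequence along which each $o_i^n$ converges, and let $O_i$ be the disk of radius $r$ around the limit. Then \textbf{b} and \textbf{c} of definition \ref{att} hold with $Z=\Delta=\overline{D(0,3R)}$.

It remains to prove \textbf{a} for $|z|>3R$. Put $z_0=z$ and $z_{l+1}=a_{n-1-l}+z_l^d$, so that $z_n=P_n(z)$. Inductively $|z_l|>3R$ and $|a_{n-1-l}/z_l^d|\leq1/2$. Hence $P_n=\psi_n^{d^n}$, where
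\begin{equation}
\psi_n(z)=z\exp\Big(\sum_{l<n}d^{-l-1}\log\big(1+a_{n-1-l}/z_l^d\big)\Big),
\end{equation}
and the sum has modulus at most one. Along a further subsequence, $\psi_n$ converges to a non-constant holomorphic function. So the image under $\psi_n$ of any disk in $\{|z|>3R\}$ contains a fixed disk for large $n$. Its image under $P_n$ then contains a round annulus centered at $0$ whose radii have ratio larger than $|\mu|$. Such an annulus meets $X$.
\end{proof}

Fix a drawing. A picture is \textbf{adapted} to it if its closed set is $\C\setminus\bigcup_j\inte E_j$ and its marks are $(O_j,E_j,i_j)$, for some domains $O_j$.

\begin{lem}[Copies]\label{copy}
There is an attainable adapted picture.
\end{lem}

\begin{proof}
Let a picture be carried by $E$, and let $a\notin E$. Then $a\in T$, and each disk of $E$ has $d$ disjoint conformal preimages under $a+z^d$. Lemma \ref{pull} copies the marks to all of them. Starting from lemma \ref{fill} and repeating this step, we obtain at least $N$ disks, each with marks of all colors. Select $N$ of them, keep only the mark of color $i_j$ in the $j$-th one, and erase the other disks by lemma \ref{erase}. Then map the $j$-th disk conformally onto $E_j$, by lemma \ref{all}.
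\end{proof}

\begin{lem}[Koebe's trick]\label{koebe}
An attainable adapted picture remains attainable if $O_1$ is replaced by $\inte E_1$.
\end{lem}

\begin{proof}
By lemma \ref{all} we may assume that $E_1$ is the closed unit disk and that $0\in O_1$. Keep the other marks fixed, and let $r\leq1$ be the supremum of the radii for which the picture with $O_1=D(0,r)$ is attainable. By lemma \ref{lim} the supremum is attained, say by polynomials $P_n$. Suppose that $r<1$.

The distances from $0$ to $P_n^{-1}(X)$ have lower limit at least $r$ and upper limit at most one. They converge to $r$, since otherwise a subsequence would attain a larger radius. Along a subsequence, nearest points converge to a point $a$ with $|a|=r$. So we may add $a$ to the closed set $T$.

Choose automorphisms $M_1,M_2$ of the unit disk with $M_1(a)=0$ and $M_2(0)^d=M_1(0)$. The map
$$z\mapsto M_1^{-1}\big(M_2(z)^d\big)$$
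is a Blaschke product of degree $d\geq2$ which fixes $0$. By the Schwarz lemma it sends $\overline{D(0,r)}$ into $D(0,r)$. So it sends $D(0,r')$ into $D(0,r)$ for some $r'>r$.

Apply lemma \ref{all} with $M_1$ near $E_1$ and the identity near the other disks. Now $0\in T$, so we may pull back by $z^d$. The preimage of $E_1$ is $E_1$, and lemma \ref{pull} allows the mark $(M_2(D(0,r')),E_1,i_1)$. Every other disk $E_j$ has $d$ conformal preimages. Keep one of them, with the copy of the mark, and erase the rest. Finally apply lemma \ref{all} with $M_2^{-1}$ near $E_1$ and $z^d$ near the preimages which were kept. We recover the original picture with $r'$ in place of $r$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of \textbf{Main Lemma \ref{main}}]
Start with the picture of lemma \ref{copy}, and apply lemma \ref{koebe} to each disk in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{draw}]
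Let $\Lambda'$ be an open set which meets $\A$. Take $\lambda_0$, $d$ and $L$ from section \ref{resc}, and put
$$X=L^{-1}(J_{\lambda_0}),\qquad U_i=L^{-1}(B^i_{\lambda_0}).$$
By (\ref{poin}), these sets satisfy the assumptions of section \ref{pict}. No color is enclosed. By lemma \ref{root}, $L\circ P\in\G$ for every admissible $P$.

Fix a drawing and $\epsilon>0$. Let $C_j=\{z\in E_j\colon\dist(z,\partial E_j)\geq\epsilon\}$. By the Main Lemma and compactness there are $F=L\circ P\in\G$ and finitely many points $z_l$ such that
\begin{itemize}
\item $F(C_j)\subset B^{i_j}_{\lambda_0}$ for every $j$.

\item $F(z_l)\in J_{\lambda_0}$, and the disks $D(z_l,\epsilon)$ cover $\overline{D(0,1/\epsilon)}\setminus\bigcup_j\inte E_j$.
\end{itemize}
Since $F$ is open, we may move the $z_l$ slightly so that $F(z_l)$ is a repelling periodic point. Let $y_l(\lambda)$ be its continuation.

Write $F=\lim f_{\lambda_n}^{k_n}\circ A_n$, with similarities $A_n$ and $\lambda_n\in\A$. For large $n$, the map $f_{\lambda_n}^{k_n}\circ A_n$ sends $C_j$ into $B^{i_j}_{\lambda_n}$. By Hurwitz's theorem it takes the value $y_l(\lambda_n)$ at a point which tends to $z_l$. The Julia set and the basins are completely invariant. So $A_n$ satisfies, at $\lambda_n$, the two conditions in the definition of showing a drawing. These conditions are open in $\lambda$, because compact subsets of a basin and repelling periodic points persist. As $\Lambda'$ is arbitrary, the parameters for which some similarity satisfies them form an open dense subset of $\A$. It is enough to consider $\epsilon=1/k$ and a countable dense set of drawings. The first statement now follows from Baire's theorem.

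For the second statement, take $A_n$ and $k_n$ from lemma \ref{par}. For large $n$ we have $A_n(C_j)\subset\B^{i_j}\cap\Lambda'$. The function
$$f^{k_n}_{A_n(t)}\big(v(A_n(t))\big)-y_l(A_n(t)),$$
written in a local coordinate at $F(z_l)$, has an isolated zero which tends to $z_l$. By remark \ref{act}, the image of this zero under $A_n$ belongs to $\A\cap\Lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
Let $K_\lambda$ be the set of points whose orbit under $f_\lambda^p$ stays in $V'_\lambda$. Let $S_\lambda\subset K_\lambda$ consist of those whose orbit converges to $\alpha(\lambda)$. The Jordan domain $V'_\lambda$ moves continuously, and its boundary is mapped to $\partial V$. So $\{(\lambda,z)\colon z\in K_\lambda\}$ is closed and $\{(\lambda,z)\colon z\in S_\lambda\}$ is open. The second set is therefore open and closed in the set of pairs $(\lambda,z)$ with $z$ attracted to $\alpha(\lambda)$ by $f^p_\lambda$. In particular $S_\lambda$ is a union of Fatou components.

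Given $\Lambda'$, take $\lambda_0$, $d$ and $L$ as before. Now $L$ is entire. Put $L_1=f^p_{\lambda_0}\circ L\in\G$. We use a single color, with
$$X=L_1^{-1}(J_{\lambda_0})=L^{-1}(J_{\lambda_0}),\qquad U_1=L_1^{-1}(S_{\lambda_0}),\qquad Y_1=L_1^{-1}(K_{\lambda_0}).$$
To see that this color is enclosed, we use the following case of Ahlfors' islands theorem (see \cite{Be}). Given two bounded Jordan domains with disjoint closures, a non-constant entire function maps some bounded domain properly onto one of them. Apply it to $L$ and two components of $f_{\lambda_0}^{-p}(V)$. We obtain a bounded domain which $L_1$ maps properly onto $V$. It contains a preimage of $\alpha(\lambda_0)$ and its boundary misses $Y_1$, as required.

Let $C$ be a compact subset of a simply connected domain $W$. Choose an analytic disk $E\subset W$ with $C\subset\inte E$. Enlarging $C$, we may assume that it is connected. By the Main Lemma there is an admissible $P$ such that $P(C)\subset U_1$, and such that the component of $P^{-1}(Y_1)$ which contains $C$ is a compact subset of $W$. A compact component of a closed plane set has arbitrarily small neighborhoods whose boundary misses that set. So there is an open set $W'\supset C$, compactly contained in $W$, such that $F=L_1\circ P\in\G$ satisfies
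\begin{equation}\label{fence}
F(C)\subset S_{\lambda_0},\qquad F(\partial W')\cap K_{\lambda_0}=\emptyset.
\end{equation}

Write $F=\lim f^{k_n}_{\lambda_n}\circ A_n$ and fix a large $n$. For all $\lambda$ in a neighborhood of $\lambda_n$ in $\Lambda$, the map $f_\lambda^{k_n}\circ A_n$ satisfies (\ref{fence}) with $\lambda$ in place of $\lambda_0$. Let $\Omega$ be the Fatou component of $f_\lambda$ which contains $A_n(C)$. Then $f_\lambda^{k_n}(\Omega)\subset S_\lambda\subset K_\lambda$, so $\Omega$ misses $A_n(\partial W')$. Hence
\begin{equation}\label{sand}
A_n(C)\subset\Omega\subset A_n(W).
\end{equation}
It is enough to consider countably many pairs $(C,W)$, for instance polygons with rational vertices. Baire's theorem gives the first statement.

For the second one, take $A_n$ and $k_n$ from lemma \ref{par}, with $n$ so large that $A_n(\overline{W'})\subset\Lambda'$. By (\ref{fence}), the point $f_\lambda^{k_n}(v(\lambda))$ lies in $S_\lambda$ for $\lambda\in A_n(C)$, and outside $K_\lambda$ for $\lambda\in A_n(\partial W')$, if $n$ is large. By the first paragraph, the condition $f_\lambda^{k_n}(v(\lambda))\in S_\lambda$ defines an open and closed subset of $\B^1$. So the component $\Omega$ of $\B^1$ which contains $A_n(C)$ misses $A_n(\partial W')$. It satisfies (\ref{sand}) and lies in $\Lambda'$.
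\end{proof}

\begin{proof}[Proof of Corollary \ref{cubic}]
The finite critical points are the fixed point $\alpha=0$ and $c=2/3$, and $f_\lambda(c)=4\lambda/27$. Take $\Lambda=\{|\lambda|>4\}$, $p=1$ and $V=D(0,1/2)$. On $\partial V$ we have $|f_\lambda|\geq|\lambda|/8>1/2$, and $|f_\lambda(c)|>1/2$. So the component of $f_\lambda^{-1}(V)$ through $0$ is compactly contained in $V$, and a different component contains $1$.

At $\lambda=27/4$ the orbit of $c$ is $2/3\mapsto1\mapsto0$, while for large $\lambda$ it escapes. A boundary point of the set of escaping parameters belongs to $\A$. Hence $\A\neq\emptyset$ and Theorem \ref{shape} applies. The components of $\B^1$ which it provides are compactly contained in $\Lambda$, and they are hyperbolic components. This proves the second statement.

In the proof of Theorem \ref{shape} we found, for each pair $(C,W)$, an open set of parameters which meets $\A$ and on which (\ref{sand}) holds for a Fatou component. If the orbit of $c$ never hit $0$ on this set, it would omit $0$, $1$ and $\infty$, contradicting Montel's theorem. So this set contains a parameter for which $c$ lands on $0$. The corresponding map is postcritically finite and hyperbolic.
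\end{proof}

\begin{rem}
In Theorem \ref{draw} the disks cannot be replaced by annuli in general. If $J_\lambda$ is connected, an annulus contained in a basin cannot have points of $J_\lambda$ on both sides. The proofs use compactness, and we have not estimated the magnification needed to see a given drawing.
\end{rem}

\end{document}
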